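\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\qg}{U_{q,t}(\ddot{gl}_1)}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\mq}{\mathsf{q}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\SR}{\mathsf{R}}
\newcommand{\Rb}{\bar{R}}
\newcommand{\Eb}{\bar{E}}
\newcommand{\eb}{\bar{\epsilon}}
\newcommand{\Pit}{\widetilde{\Pi}}

\begin{document}

\title[]{A short proof of the Macdonald equation for the Fock $R$-matrix of $\qg$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garbali and de Gier that the Fock
$R$-matrix of the quantum toroidal algebra $\qg$ is determined by one equation
built from Macdonald operators and the Cauchy kernel. We write the coproduct
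relation for the mode $e_0$ on one vector, the Cauchy kernel tensored with the
vacuum. Two substitutions in this identity give the equation and the symmetry of
its solution, and hence the recursion for the matrix elements.
\end{abstract}

\maketitle

\section{Introduction}
The quantum toroidal algebra $\gt=\qg$ acts on symmetric functions by vertex
operators, and two of its generators act as Macdonald operators \cite{FHHSY}. The
$R$-matrix on a pair of these Fock modules underlies the integrable model of
\cite{FJMM}. It is an infinite matrix, and it has been approached in several ways.
Its first blocks were found in \cite{Awata} from generalized Macdonald functions.
In \cite{Fukuda} the coproduct relations were turned into an exchange relation with
vertex operators, which was solved to first order in the spectral parameter.
Garbali and de Gier \cite{GdG} reduced this exchange relation to an equation of
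Macdonald theory which determines all matrix elements. Explicit formulas were later
derived from the shuffle algebra by Garbali and Negu\c{t} \cite{GN}, see also
\cite{Negut}.

The purpose of this paper is to prove the theorems of \cite{GdG} by a direct
argument which needs neither the exchange relation nor the shuffle algebra.

\subsection{The equation for the Fock $R$-matrix}
Let us summarize the statements; the definitions are in Sections \ref{sec:Fock}
and \ref{sec:coprod}. One writes $R(u)=K\Rb(u)$ with an explicit operator $K$. The
factor $\Rb(u)$ is a normally ordered series in one family of Heisenberg operators,
and its coefficients are collected in a symmetric function $R(x,y;u)$ of two
alphabets. The main result of \cite{GdG} is
\begin{equation}\label{eq:intro}
E_x\Pit(x,y)R(x,y;u)=u\,\Pit(x,y)\Eb_yR(x,y;u),
\end{equation}
where $E,\Eb$ are Macdonald operators and $\Pit$ is a ratio of Cauchy kernels. It
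comes with an equivalent form in terms of the modes of $\gt$, the symmetry
$R(x,y;u)=R(y,x;u)$, and a recursion for the coefficients in the Macdonald basis.
These are Theorems 1--3, Corollary 1 and Proposition 5 in the arXiv version of
\cite{GdG}. We prove all of them, in the same normalization.

\subsection{The method}
The argument has three steps.
\begin{enumerate}
\item Apply $R(u)$ to the Cauchy kernel in the first tensor factor and the vacuum
in the second. The result $W$ is $R(x,y;u)$ times an explicit exponential.
\item The coproduct $\Delta(e_0)$ acts on this vector as $E_y$, up to constants.
Hence the opposite coproduct $\Delta'(e_0)$ acts on $W$ in the same way.
\item Specialize this identity to the vacuum of either tensor factor. One choice
shows that $R(x,y;u)$ is symmetric. The other is \eqref{eq:intro} with $x$ and $y$
exchanged.
\end{enumerate}
In particular $\Pit(x,y)R(x,y;u)$ is the kernel of the block of $R(u)$ which maps
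$V\otimes1$ to $1\otimes V$, and this accounts for the factor $\Pit$.

The proof in \cite{GdG} conjugates the coproducts of $e(z)$ and $f(z)$ by $K$,
rewrites the currents in two new Heisenberg algebras and reorders them. It then
converts the resulting operator equation into a vector equation, multiplies it by
two suitable factors, and identifies a second copy of the currents in the outcome.
None of these stages is needed here. What we keep from \cite{GdG} is the definition
of $R(x,y;u)$ and the final passage to the recursion, and we prove what is needed
for both.

Two of the ideas we use have appeared before. An $R$-matrix which commutes with the
diagonal Heisenberg algebra is determined by its vacuum matrix element; this was
used for the instanton $R$-matrix in \cite{MO,Smirnov}. The $R$-matrix carries
eigenvectors of $\Delta(e_0)$ to eigenvectors of $\Delta'(e_0)$; this is the
starting point of \cite{Awata}. The plethystic calculus is that of \cite{GHT}. Our
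contribution is the observation that \eqref{eq:intro} is the other vacuum component
of the same eigenvector equation.

\subsection{Outline}
Section \ref{sec:Fock} contains the definitions and the standard facts which we
quote. In Section \ref{sec:coprod} we carry out the first two steps. In Section
\ref{sec:Macdonald} we carry out the third and deduce the recursion. We close by
showing that the same identity also gives the solution in closed form.

\section{The Fock module of $\gt$}\label{sec:Fock}

\subsection{Notation}
Let $q,t,u$ be indeterminates. We work over any field $\mathbb F$ containing
$\mathbb Q(q,t,u)$, for example Laurent series in $u^{-1}$. Set
\[
q_1=\mt=\frac1{qt},\qquad q_3=\mq^{-1}=\frac tq,\qquad
s_r=(1-q_1^r)(1-q_3^r),\qquad s=s_1,\qquad \kappa_r=(1-q^{2r})s_r,
\]
so that $\mq=q^2\mt$. An alphabet $X$ stands for a sequence of independent
variables $p_r[X]$ of degree $r\geq1$. For an expression $A$ in alphabets and in
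$q,t,z$, we obtain $p_r[A]$ by replacing each alphabet $X$ with $p_r[X]$ and
raising $q,t,z$ to the power $r$. For instance $p_r[s]=s_r$. If $F$ is a polynomial
in the $p_r[X]$, then $F[A]$ is its value at $p_r[X]=p_r[A]$. We put
\[
\Omega[A]=\exp\Big(\sum_{r\geq1}\frac{p_r[A]}{r}\Big),\qquad\text{so that}\quad
\Omega[A+B]=\Omega[A]\,\Omega[B],
\]
and write $[z^0]$ for the constant term in $z$. Identities between formal series
are read degree by degree. The alphabets $x,y$ of Macdonald theory are related to
$X,Y$ by
\[
X=(1-\mt)x,\qquad Y=(1-\mt)y.
\]

\subsection{Fock representation}
The algebra $\gt$ is generated by the modes of $e(z)=\sum_ne_nz^{-n}$ and
$f(z)=\sum_nf_nz^{-n}$, elements $h_{\pm r}$ with $r>0$, and central and grading
elements. We use the conventions of \cite{FJMM,GdG}.\footnote{In \cite{FJMM} these
generators carry the superscript $\perp$.} The Fock module $V(u)$ is the ring
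$V=\mathbb F[p_1[X],p_2[X],\dots]$ with vacuum $1$. Its Heisenberg operators are
\[
a_{-r}=\frac{p_r[X]}{r},\qquad a_r=q^rs_r\frac{\partial}{\partial p_r[X]},\qquad
h_{\pm r}=\mp\frac{a_{\pm r}}{q^rs_r}.
\]
The currents, including
$\psi^\pm(z)=\exp(\sum_{r>0}\kappa_rh_{\pm r}z^{\mp r})
=\sum_{j\geq0}\psi^\pm_{\pm j}z^{\mp j}$,
act by the vertex operators of \cite{FHHSY,FJMM}, which in our notation are
\begin{equation}\label{eq:VO}
\begin{aligned}
e(z)F&=\frac us\,\Omega[zX/q]\,F[X-qs/z],&\qquad
\psi^+(z)F&=F[X+(q^2-1)s/z],\\
f(z)F&=-\frac1{q^2su}\,\Omega[-zX]\,F[X+q^2s/z],&
\psi^-(z)F&=\Omega[(q^{-1}-q)zX]\,F.
\end{aligned}
\end{equation}
We write $\bar e_n,\bar f_n$ for the modes at $u=1$. Among the defining relations
of $\gt$ are
\begin{equation}\label{eq:ef}
\kappa_1[f_0,e_{-j}]=\psi^-_{-j},\qquad j>0.
\end{equation}

\subsection{Macdonald operators}
Define $E=s\bar e_0-1$ and $\Eb=-q^2s\bar f_0-1$. A constant term does not change
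when $z$ is rescaled, so
\begin{equation}\label{eq:E}
(E+1)F=[z^0]\,\Omega[zX]F[X-s/z],\qquad
(\Eb+1)F=[z^0]\,\Omega[-zX]F[X+q^2s/z].
\end{equation}
A subscript $x$ or $y$ shows on which alphabet these operators act. Let
$P_\lambda(x)=P_\lambda(x;\mq,\mt)$ be the Macdonald functions and $Q_\lambda$ the
dual basis, so that $Q_\lambda$ is a non-zero multiple of $P_\lambda$. For a box
$\square=(i,j)$ in row $i$ and column $j$ put $\chi_\square=q_1^{i-1}q_3^{j-1}$.
The operators \eqref{eq:E} are the free field form of Macdonald's operators
\cite{GHT,Sh,FHHSY}:
\begin{equation}\label{eq:eigen}
EP_\lambda=\epsilon_\lambda P_\lambda,\quad \Eb P_\lambda=\eb_\lambda P_\lambda,\qquad
\epsilon_\lambda=-s\sum_{\square\in\lambda}\chi_\square,\quad
\eb_\lambda=-q^2s\sum_{\square\in\lambda}\chi_\square^{-1}.
\end{equation}
The $\epsilon_\lambda$ are pairwise distinct, and so are the $\eb_\lambda$. We also
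use the Cauchy identity \cite[Ch.~VI, \S\S4 and 7]{Mac}
\begin{equation}\label{eq:Cauchy}
\Pi(x,y)P_\mu(x)=\sum_{\lambda\supseteq\mu}P_\lambda(x)Q_{\lambda/\mu}(y),\qquad
\Pi(x,y)=\Omega\Big[\frac{1-\mt}{1-\mq}\,xy\Big],
\end{equation}
where $\supseteq$ is inclusion of Young diagrams. It is convenient to rescale the
kernel:
\begin{equation}\label{eq:omega}
\omega=\omega[X,Y]:=\Omega\Big[-\frac{XY}{qs}\Big]=\Pi(qx,\mt y)
=\sum_\lambda(q\mt)^{|\lambda|}P_\lambda(x)Q_\lambda(y).
\end{equation}
The modified kernel of \cite{GdG} is then
\begin{equation}\label{eq:Pit}
\Pit=\Pit(x,y):=\Pi(qx,\mq y)^{-1}\Pi(qx,\mt y)=\omega[(1-q^2)X,Y].
\end{equation}
Both $\omega$ and $\Pit$ are invariant under $x\leftrightarrow y$.

\subsection{The coproduct and the $R$-matrix}
We identify $V(1)\otimes V(u)$ with polynomials in two alphabets $X_1,X_2$. On this
space the coproduct of $\gt$ gives
\begin{equation}\label{eq:Delta}
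\begin{gathered}
\Delta(h_r)=h_r\otimes1+q^{-r}\,1\otimes h_r,\qquad
\Delta(h_{-r})=q^rh_{-r}\otimes1+1\otimes h_{-r},\\
\Delta(e_0)=1\otimes e_0+\sum_{j\geq0}e_{-j}\otimes\psi^+_j,
\end{gathered}
\end{equation}
and $\Delta'$ is given by the same formulas with the tensor factors exchanged.
Throughout, $R(u)$ is any linear operator on $V(1)\otimes V(u)$ which preserves the
total degree, fixes $1\otimes1$ and satisfies
\begin{equation}\label{eq:cop}
R(u)\Delta(g)=\Delta'(g)R(u)\qquad\text{for } g=h_{\pm r}\ (r>0)\text{ and }g=e_0.
\end{equation}
The Fock $R$-matrix is the normalized image of the universal $R$-matrix of the
quantum double \cite{FJMM,Negut}. It is such an operator, and it satisfies
\eqref{eq:cop} for all generators. As in \cite{GdG}, we do not reprove its
existence, which enters only in the last assertion of Corollary \ref{cor:unique}.

\section{Coproduct on the Cauchy kernel}\label{sec:coprod}

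\subsection{The Heisenberg relations}
Let $d_1,d_2$ be the degrees in $X_1,X_2$, and define $\Rb(u)$ by
\[
R(u)=K\Rb(u),\qquad
K=\exp\Big(\sum_{r\geq1}r\kappa_r\,h_r\otimes h_{-r}\Big)q^{-d_1-d_2}.
\]
Since
$r\kappa_r\,h_r\otimes h_{-r}=(q^r-q^{-r})\,p_r[X_2]\,\partial/\partial p_r[X_1]$,
the operator $K$ is an invertible linear substitution:
\begin{equation}\label{eq:K}
KF=F\big[q^{-1}X_1+(1-q^{-2})X_2,\ q^{-1}X_2\big].
\end{equation}
Write $a^{(i)}_{\pm r}$ for $a_{\pm r}$ acting on $X_i$, and put
$c_{\pm r}=q^{-r}a^{(1)}_{\pm r}-a^{(2)}_{\pm r}$.

\begin{lem}\label{lem:c}
The operator $\Rb(u)$ is a normally ordered series in the $c_{\pm r}$.
\end{lem}
\begin{proof}
We have $K\Delta(h_{\pm r})=\Delta'(h_{\pm r})K$. For $h_{-r}$ this says that
\eqref{eq:K} takes $qX_1+X_2$ to $X_1+qX_2$. For $h_r$ it is the chain rule
$(q^{-r}\partial_1+\partial_2)K=K(\partial_1+q^{-r}\partial_2)$, where
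$\partial_i=\partial/\partial p_r[X_i]$. So by \eqref{eq:cop} the operator $\Rb(u)$
commutes with $\Delta(h_{\pm r})$, which is a non-zero multiple of
$a^{(1)}_{\pm r}+q^{-r}a^{(2)}_{\pm r}$.

Every degree preserving operator has a unique expansion in normally ordered
monomials in the $a^{(i)}_{\pm r}$: the coefficients are found by applying it to
monomials of increasing degree. On such expansions the commutator with
$a^{(1)}_{\pm r}+q^{-r}a^{(2)}_{\pm r}$ is a non-zero multiple of
$\partial/\partial a^{(1)}_{\mp r}+q^{-r}\partial/\partial a^{(2)}_{\mp r}$. The
series killed by all these derivatives are the series in the $c_{\pm r}$.
\end{proof}

\begin{defn}\label{def:R}
The symmetric function $\SR=\SR[X,Y]=R(x,y;u)$ is obtained from the normally
ordered series $\Rb(u)$ by the replacement
\[
c_{-r}\mapsto\frac{q^{-r}}{r}\,p_r[X],\qquad c_r\mapsto-\frac{q^{-r}}{r}\,p_r[Y].
\]
\end{defn}

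This is the function of \cite{GdG}, where the replacement is written
$(\pi\otimes\pi)\circ\iota$. It determines $R(u)$, its constant term is $1$, and
each of its terms has the same degree in $x$ and in $y$.

\subsection{The relation for $e_0$}
Let us apply $R(u)$ to $\omega[X_1,Y]\otimes1$, with $Y$ as a parameter. We describe
the result in the coordinates $X,Z$ defined by
\begin{equation}\label{eq:XZ}
X_1=q(X+Z),\qquad X_2=q^2Z.
\end{equation}

\begin{prop}\label{prop:W}
The vector $W[X,Z]:=R(u)\big(\omega[X_1,Y]\otimes1\big)$ is given by
\begin{equation}\label{eq:W}
W[X,Z]=\omega[X+q^2Z,Y]\,\SR[X,Y],
\end{equation}
and it satisfies
\begin{equation}\label{eq:key}
[z^0]\,\Omega[z(X+Z)]\,W[X-s/z,Z]
+u\,\omega[X+q^2Z,Y]\;[z^0]\,\Omega[zZ]\,\SR[X+q^2s/z,Y]=(E_y+1+u)W.
\end{equation}
\end{prop}
\begin{proof}
The vector $\omega[X_1,Y]\otimes1$ is an eigenvector of $c_r$ with eigenvalue
$-q^{-r}p_r[Y]/r$, and $c_{-r}$ is multiplication by $q^{-r}p_r[X_1-qX_2]/r$. By
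Definition \ref{def:R},
\[
\Rb(u)\big(\omega[X_1,Y]\otimes1\big)=\omega[X_1,Y]\,\SR[X_1-qX_2,Y].
\]
The substitution \eqref{eq:K} takes $X_1$ to $X+q^2Z$ and $X_2$ to $qZ$. This gives
\eqref{eq:W}.

In $V(u)$ we have $\psi^+_j1=\delta_{j,0}$ and $se_01=u$. Hence
$s\Delta(e_0)(F\otimes1)=\big((E+1+u)F\big)\otimes1$ for all $F$. Moreover
$E_x\omega=E_y\omega$ by \eqref{eq:eigen} and \eqref{eq:omega}. Since $R(u)$ does
not act on $Y$, relation \eqref{eq:cop} gives
\[
s\Delta'(e_0)W=(E_y+1+u)W.
\]
To compute the left hand side we write
$\Delta'(e_0)=[z^0]\big(e(z)\otimes1+\psi^+(z/q)\otimes e(z/q)\big)$ and use
\eqref{eq:VO}. The first term shifts $X_1$ by $-qs/z$. The second shifts $X_1$ by
$q(q^2-1)s/z$ and $X_2$ by $-q^2s/z$. In the coordinates \eqref{eq:XZ} this reads
\[
s\Delta'(e_0)W=[z^0]\Big(\Omega[z(X+Z)]\,W[X-s/z,Z]
+u\,\Omega[zZ]\,W[X+q^2s/z,Z-s/z]\Big).
\]
The last shift leaves $X+q^2Z$ unchanged, so in \eqref{eq:W} it affects only $\SR$.
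This is \eqref{eq:key}.
\end{proof}

\section{The $R$-matrix and Macdonald operators}\label{sec:Macdonald}

\subsection{The equation for $R(x,y;u)$}
We now set $X_2=0$ and then $X_1=0$ in \eqref{eq:key}. Each choice removes one of
the two factors $\Omega$. What is left of that term is a polynomial in $z^{-1}$ in
every degree, and its constant term is the unshifted function.

\begin{thm}\label{thm:main}
We have $R(x,y;u)=R(y,x;u)$ and
\begin{equation}\label{eq:main}
E_x\Pit(x,y)R(x,y;u)=u\,\Pit(x,y)\Eb_yR(x,y;u).
\end{equation}
\end{thm}
\begin{proof}
Put $Z=0$. Then $W=\omega\SR$, and by \eqref{eq:E} equation \eqref{eq:key} becomes
\[
(E_x+1)(\omega\SR)+u\,\omega\SR=(E_y+1+u)(\omega\SR).
\]
Thus $E_x(\omega\SR)=E_y(\omega\SR)$. The eigenvalues $\epsilon_\lambda$ are
distinct, so $\omega\SR$ is a linear combination of the products
$P_\lambda(x)P_\lambda(y)$. Therefore $\omega\SR$, and with it $\SR$, is invariant
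under $x\leftrightarrow y$.

Put $Z=-X$. Then $W=\Pit\SR$ by \eqref{eq:Pit}, and by \eqref{eq:E} equation
\eqref{eq:key} becomes
\[
\Pit\SR+u\,\Pit(\Eb_x+1)\SR=(E_y+1+u)(\Pit\SR).
\]
Thus $E_y(\Pit\SR)=u\,\Pit\Eb_x\SR$. Exchanging $x$ and $y$ gives \eqref{eq:main}.
\end{proof}

Let us also write \eqref{eq:main} in terms of the modes of $\gt$. From here on the
first tensor factor acts on $x$ and the second on $y$.

\begin{thm}\label{thm:modes}
Equation \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:modes}
u\big(sq^2\,1\otimes\bar f_0+1\otimes1\big)\SR
=\Big(1\otimes1-s\sum_{j\geq0}q^j\,\bar e_{-j}\otimes\psi^-_{-j}\Big)\SR.
\end{equation}
\end{thm}
\begin{proof}
The shift $X\mapsto X-qs/z$ in \eqref{eq:VO} multiplies $\Pit$ by
$\Omega[(1-q^2)Y/z]$, which is $\psi^-(q/z)$ acting on $y$. Hence
$\Pit^{-1}(E_x+1)\Pit=s\sum_{j\geq0}q^j\bar e_{-j}\otimes\psi^-_{-j}$. Now multiply
\eqref{eq:main} by $-\Pit^{-1}$ and use $-\Eb=sq^2\bar f_0+1$.
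\end{proof}

\subsection{Recursion for the coefficients}
This step follows \cite{GdG}. We expand
\[
R(x,y;u)=\sum_{|\alpha|=|\beta|}L_{\alpha,\beta}(u)P_\alpha(x)P_\beta(y).
\]
At $y=(1-\mq)(q^{-1}-q)z$ the kernel $\Pi(x,y)$ becomes $\psi^-(z)$. So
\eqref{eq:Cauchy} gives
\begin{equation}\label{eq:a}
\psi^-(z)P_\lambda=\sum_{\alpha\supseteq\lambda}
z^{|\alpha|-|\lambda|}a_{\alpha/\lambda}P_\alpha,\qquad
a_{\alpha/\lambda}:=Q_{\alpha/\lambda}\big[(1-\mq)(q^{-1}-q)\big].
\end{equation}

\begin{thm}\label{thm:rec}
We have $L_{\alpha,\beta}(u)=L_{\beta,\alpha}(u)$ and $L_{\emptyset,\emptyset}(u)=1$.
For $|\alpha|=|\beta|>0$,
\begin{equation}\label{eq:rec}
L_{\alpha,\beta}(u)=\sum_{\substack{\lambda\subsetneq\alpha,\ \mu\subsetneq\beta\\
|\lambda|=|\mu|}}L_{\alpha/\lambda,\beta/\mu}(u)L_{\lambda,\mu}(u),\qquad
L_{\alpha/\lambda,\beta/\mu}(u)=
\frac{s\,q^{2+|\alpha|-|\lambda|}\,a_{\alpha/\lambda}\,a_{\beta/\mu}}
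{(1-q^2)(\epsilon_\alpha-u\eb_\beta)(\eb_\alpha-\eb_\lambda)}.
\end{equation}
\end{thm}
\begin{proof}
The symmetry is part of Theorem \ref{thm:main}. Relation \eqref{eq:ef} reads
$(1-q^{-2})[\Eb,\bar e_{-j}]=\psi^-_{-j}$. By \eqref{eq:eigen} and \eqref{eq:a} it
follows that, for $j>0$,
\[
\bar e_{-j}P_\lambda=\sum_{\alpha\supseteq\lambda,\ |\alpha|=|\lambda|+j}
\frac{a_{\alpha/\lambda}}{(1-q^{-2})(\eb_\alpha-\eb_\lambda)}\,P_\alpha.
\]
Moving the term $j=0$ of \eqref{eq:modes} to the left, we get
\[
(u\Eb_y-E_x)\SR=s\sum_{j>0}q^j\,(\bar e_{-j}\otimes\psi^-_{-j})\,\SR.
\]
Take the coefficient of $P_\alpha(x)P_\beta(y)$ and divide by
$u\eb_\beta-\epsilon_\alpha\neq0$. The result is \eqref{eq:rec}.
\end{proof}

\begin{cor}\label{cor:unique}
Among series with constant term $1$ and equal degrees in $x$ and $y$, equation
\eqref{eq:main} has at most one solution, and its coefficients are rational in
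$q,t,u$. This solution is the function $R(x,y;u)$ of the Fock $R$-matrix, so
\eqref{eq:main} implies all the coproduct relations.
\end{cor}
\begin{proof}
We derived \eqref{eq:rec} from \eqref{eq:main} alone, and it determines the
coefficients by induction on $|\alpha|$. The Fock $R$-matrix gives a solution by
Theorem \ref{thm:main}.
\end{proof}

\subsection{Solution of the recursion}
The proof of the theorems of \cite{GdG} is now complete. We add that the term of
\eqref{eq:key} linear in $Z$ gives $R(x,y;u)$ in closed form. Explicit formulas of
this kind, in which the dependence on $u$ is carried by the eigenvalues of a
Macdonald operator, are due to Garbali and Negu\c{t} \cite{GN}; compare also the
eigenvalues conjectured in \cite{Awata}. We claim only the derivation.

\begin{prop}
We have
\[
\Pi(qx,\mt y)R(x,y;u)=\sum_\lambda N_\lambda(u)\,(q\mt)^{|\lambda|}
P_\lambda(x)Q_\lambda(y),\qquad
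N_\lambda(u)=\prod_{\square\in\lambda}
\frac{q^2(\chi_\square-u)}{\chi_\square-q^2u}.
\]
\end{prop}
\begin{proof}
Put $G=\omega\SR$. The proof of Theorem \ref{thm:main} shows that $G$ has an
expansion of this form with some coefficients $N_\lambda$, and $N_\emptyset=1$. Let
$\eta(z)F=\Omega[zX]F[X-s/z]$. We have $W=\omega[q^2Z,Y]\,G$, and after division by
$\omega[q^2Z,Y]$ equation \eqref{eq:key} reads
\[
[z^0]\,\Omega[zZ]\Big(\eta_x(z)G+u\,\Omega[qY/z]\,G[X+q^2s/z,Y]\Big)
=[z^0]\,\Omega[qZ/z]\,\eta_y(z)G+uG.
\]
Write $\partial=\partial/\partial p_1[X]$. From the definition of $\eta(z)$, its
coefficients of $z^{-1}$ and $z$ are $[\partial,E]$ and $-s^{-1}[E,p_1[X]]$. So the
coefficient of $p_1[Z]$ in the last equation is
\[
\big([\partial,E_x]+uq^2s\,\partial+uq\,p_1[Y]\big)G
=-qs^{-1}\big[E_y,p_1[Y]\big]G.
\]
Let $\lambda$ be $\mu$ with a box $\square$ added, so that
$\epsilon_\lambda-\epsilon_\mu=-s\chi_\square$. The coefficient $m$ of
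$P_\mu(x)P_\lambda(y)$ in $p_1[Y]\,\omega$ is non-zero by the Pieri rule
\cite[Ch.~VI, (6.24)]{Mac}. Since $qs\,\partial\omega=-p_1[Y]\,\omega$, the same
coefficient in $\partial\omega$ is $-m/(qs)$. Comparing the coefficients of
$P_\mu(x)P_\lambda(y)$ and dividing by $m$, we find
\[
(q^{-1}\chi_\square-qu)N_\lambda+qu\,N_\mu=q\chi_\square N_\mu.
\]
The product formula follows by induction on $|\lambda|$.
\end{proof}

At $X_2=0$ we have $X=X_1/q$, so the block of $R(u)$ from $V\otimes1$ to itself
multiplies $P_\lambda$ by $q^{-|\lambda|}N_\lambda(u)$. For one box this is
$q(1-u)/(1-q^2u)$, in agreement with the six vertex weight found in \cite{GdG}.

\end{document}
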